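\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Sg}{\Sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Hq}{\mathbb H}
\newcommand{\Res}{\mathcal R}
\newcommand{\Err}{\mathcal E}
\newcommand{\met}{\mathbf g}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}:}
\newcommand{\pf}{\medskip\noindent{\em Proof}: }
\newcommand{\QED}{\ \rule{1mm}{3mm}\medskip}

\begin{document}

\title{Convergence of solutions of the left-handed simplicial model of euclidean general relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reisenberger's left-handed simplicial action is known to reproduce Plebanski's equations when it is evaluated on smooth fields. Here the smoothness assumption is removed. Any sequence of bounded, uniformly non-degenerate simplicial fields with curvature bounded in $L^2$, which solves the field equations exactly or asymptotically, is shown to subconverge to a weak solution of Plebanski's equations. The fields may oscillate with finite amplitude on every scale. On exact solutions the left-handed multiplier field is shown to bound the whole Riemann tensor of the limit, so it cannot converge strongly when the limit is curved and anti-self-dual. The hypercubic model has no such obstruction: every hyperk\"ahler metric is locally a second order limit of exact solutions with vanishing multiplier.
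\end{abstract}

\section{Introduction}

General relativity (GR) can be formulated with a left-handed $SU(2)$ connection, a triple of 2-forms and a Lagrange multiplier \cite{Pl,CDJM}. Reisenberger \cite{R} put this formulation on a simplicial complex, and used the result as the basis of an early spin foam model \cite{R2}. He proved that on the simplicial images of a fixed smooth field his action and field equations converge to those of Plebanski.

A solution of the simplicial equations need not be the image of anything smooth. It was left open in \cite{R} whether solutions that are ``crumpled'' at the lattice scale approximate continuum solutions at larger scales. The present paper shows that they do, in the non-degenerate sector and under a scale invariant bound on the curvature. There are three results.

Theorem 1 is the convergence theorem. It assumes only gauge invariant bounds and the vanishing, in the mean, of the normalized residuals of the field equations. The continuum fields are produced by the proof.

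Theorem 2 shows that crumpled fields cannot be left out. In Appendix A of \cite{R} it is suggested that discrete solutions approximating a curved anti-self-dual spacetime must carry some self-dual curvature. I show that this curvature is at least of the order of the full Riemann tensor, however fine the complex, although its averages tend to zero.

Theorem 3 concerns the hypercubic version of the model, also defined in \cite{R}. There the suggestion fails, and exact curved solutions are constructed.

The closest later work I know of is that of Beltr\'an and Zapata \cite{BZ}, who carry the convergence of the action on smooth fields over to a discrete Holst action. For Regge calculus, convergence of curvature on approximations of a given metric is proved in \cite{CMS}, and convergence in linearized theories in \cite{BW,Chr}. Continuum limits of spin foam dynamics have been studied perturbatively about flat space \cite{HHZ,Dit}. M. Miller \cite{Mil} and Brewin \cite{Bre} found that the Regge equations have large residuals on continuum solutions, and Brewin and Gentle \cite{BG} attributed this, on numerical evidence, to short waves in the discrete solutions. Theorem 2 shows that short waves are also forced in the left-handed model, even though its residuals are small. I know of no earlier theorem on non-smooth solutions of a nonlinear lattice Plebanski model.

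Sections 2 and 3 recall the model and its field equations. Theorems 1 and 2 are proved in section 4, and Theorem 3 in section 5. Section 6 contains comments. The geometric and analytic lemmas are proved in appendices A and B.

\section{The model}

I identify $SU(2)$ with the unit quaternions and its Lie algebra with $\im\Hq=\R^3$. The fields below differ from those of \cite{R} by constant factors. Plebanski's fields are a connection $A$, an $\im\Hq$ valued 2-form (a ``triple'') $\Sg$, and a symmetric traceless matrix $\phi$. With $F=dA+A\wedge A$ and $D_A\Sg=d\Sg+A\wedge\Sg-\Sg\wedge A$, his equations are
\begin{equation}\label{P}
\Sg_i\wedge\Sg_j=2v\,\delta_{ij}\,d^4x,\qquad D_A\Sg=0,\qquad F^i=\phi^{ij}\Sg_j .
\end{equation}
For any triple, $v$ is defined by $\sum_i\Sg_i\wedge\Sg_i=6v\,d^4x$. A triple will be called {\em metric} if it satisfies the first equation with $v>0$.

A cotetrad is an $\Hq$ valued 1-form $E$ with $\det E>0$. The triples
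\[
\Sg^+(E)=-\tfrac12E\wedge\bar E,\qquad \Sg^-(E)=\tfrac12\bar E\wedge E
\]
span the self-dual and anti-self-dual 2-forms of the metric $|E|^2$, and
\begin{equation}\label{pm}
\Sg^\pm_i\wedge\Sg^\pm_j=\pm2\delta_{ij}\det E\,d^4x,\qquad \Sg^+_i\wedge\Sg^-_j=0 .
\end{equation}
Under $E\to pEq^{-1}$, with $p,q\in SU(2)$, they are conjugated by $p$ and $q$ respectively. A metric triple equals $\pm\Sg^+(E)$ for a cotetrad which is unique up to $E\to Eq$ \cite{CDJM}, so it defines a metric. Bounds on $|\Sg|$ and $1/v$ confine $E$ to a compact set. For a differentiable metric triple, $D_A\Sg=0$ determines $A$ algebraically as the left-handed Levi-Civita connection. The last equation in (\ref{P}) then says that the metric is Ricci flat, and $\phi$ is a fixed multiple of the self-dual Weyl tensor $W^+$.

Let $\Delta$ be a simplicial complex in $\R^4$. As in \cite{R}, the letters $\nu,\tau,\sigma$ denote simplices of dimension $4,3,2$, and $C_\nu,C_\tau,C_\sigma$ are their barycenters. The {\em links} are the segments $C_\nu C_\tau$ and $C_\tau C_\sigma$ with $\sigma<\tau<\nu$. They carry group elements $U_{\nu\tau}=U_{\tau\nu}^{-1}$ and $U_{\tau\sigma}=U_{\sigma\tau}^{-1}$. If $\nu$ and $\nu'$ share $\tau$, put $U_{\nu\nu'}=U_{\nu\tau}U_{\tau\nu'}$.

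The {\em wedge} $s=s(\sigma\nu)$ is the quadrilateral $C_\nu C_{\tau_1}C_\sigma C_{\tau_2}$, where $\tau_1,\tau_2$ are the faces of $\nu$ containing $\sigma$. It is oriented so that $\sigma$ followed by $s$ is positive. Its holonomy is $g_s=U_{\nu\tau_1}U_{\tau_1\sigma}U_{\sigma\tau_2}U_{\tau_2\nu}$, and $\theta_s=\im g_s$. Each wedge carries a vector $e_s\in\im\Hq$, odd under reversal of $\sigma$. Each 4-simplex carries a symmetric traceless matrix $\varphi_\nu$. The action is
\begin{equation}\label{action}
I_\Delta=\sum_\nu\Big[\sum_{s<\nu}e_s\cdot\theta_s-\frac1{60}\varphi_\nu^{ij}\sum_{s,\bar s<\nu}e_{s\,i}\,e_{\bar s\,j}\,{\rm sgn}(\sigma,\bar\sigma)\Big].
\end{equation}
Here ${\rm sgn}(PQR,PST)$ is the orientation of the simplex $PQRST$, and sgn vanishes on triangles with more than one common vertex.

For constant 2-forms $\psi,\omega$, a constant 1-form $\alpha$ and a constant 3-form $\beta$,
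\begin{gather}
\sum_{\sigma<\nu}\int_\sigma\psi\int_s\omega=\int_\nu\psi\wedge\omega,\qquad
\sum_{\bar\sigma<\nu}{\rm sgn}(\sigma,\bar\sigma)\int_{\bar\sigma}\omega=30\int_s\omega,\label{id2}\\
\sum_{\tau\subset\partial\nu}\alpha(C_\tau-C_\nu)\int_\tau\beta=\int_\nu\alpha\wedge\beta.\label{id1}
\end{gather}
The identities (\ref{id2}) are from section 4 of \cite{R}. Identity (\ref{id1}) is Stokes' theorem for $\alpha(x-C_\nu)\beta$.

Let $\Sg_\nu$ be the constant triple whose ten fluxes $\int_\sigma\Sg_\nu$ are the least squares fit to the ten $e_s$. The fluxes of constant forms are exactly the closed 2-cochains on $\nu$. The error of the fit is therefore a combination of the boundaries $\partial\tau$, and it is bounded by a constant times $\max_\tau|\sum_{\sigma\subset\partial\tau}e_s|$.

The matrix sgn annihilates each $\partial\tau$. Indeed, for $\sigma=PQR$ only a face such as $\tau=PQST$ can contribute, and the terms from $QST$ and $PST$ cancel. By (\ref{id2}) the second term of (\ref{action}) is thus exactly $-\frac12\varphi_\nu^{ij}\int_\nu\Sg_{\nu i}\wedge\Sg_{\nu j}$.

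\section{Field equations}

Orient $\tau$ as part of $\partial\nu$ and $\sigma$ as part of $\partial\tau$, so that $\partial s$ begins with the link $C_\nu C_\tau$. Let $\nu'$ be the other 4-simplex containing $\tau$, and $s'=s(\sigma\nu')$. Varying $U_{\nu\tau}$, $U_{\tau\sigma}$, $\varphi_\nu$ and $e_s$ gives, in that order,
\begin{align}
\sum_{\sigma\subset\partial\tau}\im(g_se_s)&=0,\tag{$*1$}\\
U_{\tau\nu}\im(g_se_s)U_{\nu\tau}-U_{\tau\nu'}\im(e_{s'}g_{s'})U_{\nu'\tau}&=0,\tag{$*2$}\\
\mbox{traceless part of }\int_\nu\Sg_{\nu i}\wedge\Sg_{\nu j}&=0,\tag{$*3$}\\
\theta_s^i-\int_s\varphi_\nu^{ij}\Sg_{\nu j}&=0.\tag{$*4$}
\end{align}
On a complex of mesh $h$, and on the image of a smooth non-solution, the left sides are at most of order $h^3,h^3,h^4,h^2$. Divide them by these powers, and let the {\em residual} $\Res_\nu$ be the largest of the resulting magnitudes belonging to $\nu$.

Let $\eps_\nu$ be the largest value of $|g_s-1|$ in the 4-simplices that touch $\nu$. If $e_s=O(h^2)$, then $\im(g_se_s)$ and $\im(e_sg_s)$ equal $e_s+O(h^2\eps_\nu)$. The left side of ($*1$) therefore gives $e_s=\int_\sigma\Sg_\nu+O(h^3\Res_\nu+h^2\eps_\nu)$. On the complexes of Definition 1 below, the left side of ($*2$) then gives
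\begin{equation}\label{jump}
(\Sg_\nu-U_{\nu\nu'}\Sg_{\nu'}U_{\nu'\nu})\big|_\tau=O(h\Res_\nu+h\Res_{\nu'}+\eps_\nu).
\end{equation}

\section{The continuum limit}

The difficulty lies in the product $\varphi\Sg$ in ($*4$). Neither factor can be expected to converge strongly. For $\varphi$ this is Theorem 2. For $\Sg$, note that any piecewise linear map $f$ into $\Hq$ gives an exact solution
\begin{equation}\label{flat}
U=1,\qquad\varphi=0,\qquad e_s=\int_\sigma\Sg^+(df),
\end{equation}
and $df$ may oscillate on all scales. Correlations between the two factors might leave an anti-self-dual part in the limiting curvature, which would act as a spurious source in Einstein's equations.

This is excluded in two stages. On a slowly growing number of cells the triple looks like (\ref{flat}), and the map $f$ supplies closed anti-self-dual test forms adapted to the lattice. They show that the block averaged curvature is self-dual for the block averaged triple. Above the block scale, self-duality is expressed as an inequality between wedge products, and this inequality survives weak limits.

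The hypotheses are as follows. $M$ is a bounded open subset of $\R^4$. Quantities such as $\Sg_\nu,\varphi_\nu,v_\nu,\Res_\nu$ on the $n$th complex are regarded as step functions $\Sg_n,\varphi_n,v_n,\Res_n$.

\head{Definition 1} A sequence of finite simplicial complexes $\Delta_n$ in $\R^4$ covering $M$ is {\em regular} if their 4-simplices have diameter at most $h=h_n\to0$ and volume at least $h^4/K$, for a fixed $K$.

\head{Definition 2} A sequence of fields $(U,e,\varphi)_n$ on a regular sequence of complexes is {\em admissible} if
\[
|e_s|\le Kh^2,\qquad v_\nu\ge1/K,\qquad \sum_s|g_s-1|^2+h^4\sum_\nu|\varphi_\nu|^2\le K .
\]
It is an {\em asymptotic solution} if $\Res_n\to0$ in $L^1_{\rm loc}(M)$.

\medskip
The first sum is the Wilson action, the lattice form of $\int|F|^2$. Regularity bounds the number of simplices at a vertex.

I use the following standard results.
\begin{itemize}
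\item[(U)] A smooth connection on a 4-ball with sufficiently small $\|F\|_{L^2}$ has a gauge in which $\|A\|_{W^{1,2}}\le c\|F\|_{L^2}$ \cite{Uh}.
\item[(DC)] If forms $\alpha_n,\beta_n$ converge weakly in $L^2$ to $\alpha,\beta$, and $d\alpha_n,d\beta_n$ are precompact in $W^{-1,2}_{\rm loc}$, then $\alpha_n\wedge\beta_n\to\alpha\wedge\beta$ as distributions. The condition on $d\alpha_n$ holds if $\alpha_n$ is bounded in $L^\infty$ and the $d\alpha_n$ are measures of bounded mass. This is the div-curl lemma of Murat and Tartar \cite{RRT,Ev}. It is applied to continuum gauge fields in \cite{CG}.
\item[(D)] A bounded sequence in $W^{1,2}$ of a ball has a subsequence which agrees, together with its gradient, outside sets of measure tending to zero, with a sequence whose squared gradients are equi-integrable \cite{FMP}.
\item[(L)] If uniformly Lipschitz maps converge uniformly, the minors of their gradients converge weakly$^*$ \cite{Ev}. A Lipschitz map on a ball with gradient in $SO(4)$ almost everywhere is affine \cite{Resh}.
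\end{itemize}

Four lemmas are needed. The first three are proved in appendix B and the last in appendix A. In them $B$ is a ball whose concentric double $2B$ has closure in $M$.

\head{Lemma 1} There is a $\kappa(K)>0$ with the following property. Suppose $\sum_{s\subset2B}|g_s-1|^2\le\kappa$ for large $n$. Then there are lattice gauges, connections $A_n$ bounded in $W^{1,2}(\frac32B)$, and numbers $\delta_\nu$ with $\sum\delta_\nu^2=O(1)$, such that
\begin{equation}\label{gauge}
\Big|U_l-1-\int_lA_\nu\Big|+h^2|A_\nu|^2\le\delta_\nu
\end{equation}
for every link $l$ of every $\nu\subset\frac32B$. Here $A_\nu$ is the mean of $A_n$ over $\nu$.

\medskip
In the next two lemmas this gauge is used, and a subsequence is taken with $A_n\wto A$ in $W^{1,2}$. By Rellich's theorem the step function $G_n=A_\nu\wedge A_\nu$ tends in $L^1$ to $G=A\wedge A$, and $G\in L^2$.

Let $x\in B$ and let $t\ge h$ be small. Write $\av u$ for the mean of $|u|$ over the ball $B(x,2t)$. A {\em test form} is a real 2-form $\psi$ supported in $B(x,t)$ which has continuous tangential components across faces and is smooth in each simplex, with $\nabla^k\psi=O(t^{-4-k})$ there for $k\le2$. Put
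\[
\Theta_n(\psi)=\sum_s\theta_s\int_\sigma\psi .
\]

\head{Lemma 2} There are functions $\rho_n\to0$ in $L^1$ and $\Gamma_n$ bounded in $L^1$ such that, with $\Err=\av{\rho_n}+(h/t)\av{\Gamma_n}$,
\begin{align}
\Theta_n(\psi)&=\int\psi\wedge G_n+O(\Err)&&\mbox{for closed test forms},\label{closed}\\
\Theta_n(\psi)&=\int\psi\wedge(dA_n+G_n)+O(\Err)&&\mbox{for smooth test forms}.\label{smooth}
\end{align}
In particular $\Theta_n(\psi)\to\int\psi\wedge F$ for each fixed smooth $\psi$ supported in $B$.

\head{Lemma 3} Let $X_\nu$ be uniformly bounded constant triples such that $(X_\nu-U_{\nu\nu'}X_{\nu'}U_{\nu'\nu})|_\tau=O(hj_\nu)$, where $j_n\to0$ in $L^1$. Then the tangential jumps of $X_n$, regarded as step functions, tend to zero in $L^1$. Moreover $dX_n$ is precompact in $W^{-1,2}_{\rm loc}$, and every weak$^*$ limit $X$ satisfies $D_AX=0$.

\head{Lemma 4} For each $H\ge1$ there is an $\eta(H,K)>0$ with the following property. Suppose that the first two bounds of Definition 2 hold. Suppose also that, on the simplices meeting $B(x,(H+2)h)$, the tangential jumps of $\Sg_n$ and the traceless part of $\Sg_{ni}\wedge\Sg_{nj}$ are at most $\eta$. Then there is a continuous map $f:B(x,Hh)\to\Hq$, affine on each simplex, with
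\[
|\Sg_n\mp\Sg^+(df)|\le1/H
\]
for one choice of sign, and with $|df|$ bounded in terms of $K$ only.

\medskip
We can now prove the main result.

\head{Theorem 1} Let $(U,e,\varphi)_n$ be an admissible asymptotic solution. There are a subsequence and a finite set $Z$ such that $M\setminus Z$ is covered by balls on each of which, in the gauge of Lemma 1,
\[
A_n\wto A\ \mbox{in }W^{1,2},\qquad \Sg_n\stackrel{*}{\wto}\Sg\ \mbox{in }L^\infty,\qquad v_n\varphi_n\wto v\phi\ \mbox{in }L^2 .
\]
The limit satisfies Plebanski's equations (\ref{P}), the second in the sense of distributions, and $v\ge1/K$. The metrics defined by $\Sg$ agree on overlaps. They define a {\em limit metric} $\met$ almost everywhere on $M$.

\pf Take a subsequence along which the measures with mass $|g_s-1|^2$ at each wedge converge weakly. Let $Z$ be the set of atoms of mass at least $\kappa$, as in \cite{Sed}. It is finite, and its complement is covered by countably many balls to which Lemma 1 applies. By a diagonal argument it suffices to work on one ball $B$, taking subsequences freely.

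{\em Step 1: the first two equations.} Since $\sum\eps_\nu^2=O(1)$, the function $\eps_n/h$ has $L^1$ norm $O(h)$. By (\ref{jump}), Lemma 3 applies to $\Sg_n$, so its weak$^*$ limit satisfies $D_A\Sg=0$. By (DC), $\Sg_{ni}\wedge\Sg_{nj}\wto\Sg_i\wedge\Sg_j$. The traceless part of the left side tends to zero. Hence $\Sg$ is metric, and $v$, being the weak limit of $v_n$, is at least $1/K$.

{\em Step 2: the block scale.} Let $\chi\ge0$ be a smooth radial function of integral one supported in the unit ball. Let $S_t$ be convolution with $\chi_t=t^{-4}\chi(\cdot/t)$, and extend $\Sg_n$ by zero outside $\frac32B$. The Fourier transform of $\chi$ has bounded variation along rays. Plancherel's theorem therefore gives, uniformly in the integer $N\ge2$,
\[
\sum_{k=0}^{N-1}\|(S_{N^{2k}h}-S_{N^{2k+2}h})\Sg_n\|_{L^2}^2=O(1).
\]
So for one of the scales $t=N^{2k+1}h$,
\begin{equation}\label{gap}
\|(S_{t/N}-S_{Nt})\Sg_n\|_{L^2}^2=O(1/N).
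\end{equation}

Put $H=N^{2N}$, so that $Hh\ge2t$. For fixed $N$, only $o(h^{-4})$ simplices violate the bounds $\eta(H,K)$ of Lemma 4, by Lemma 3 and because $\Res_n\to0$. Each of them spoils a set of centers $x$ of volume $O(H^4h^4)$. Thus the set of $x\in B$ at which Lemma 4 does not apply has measure tending to zero. Now let $N=N_n\to\infty$ so slowly that this remains true and $Hh\to0$. Then $t\to0$ and $h/t\to0$.

Put $F_n^i=\varphi_n^{ij}\Sg_{nj}$, and define the block averages $\bar F_n=S_tF_n$ and $\bar\Sg_n=S_t\Sg_n$. From ($*4$) and (\ref{id2}), every test form satisfies
\begin{equation}\label{Fn}
\Theta_n(\psi)=\int\psi\wedge F_n+O\big(\av{\Res_n}+(h/t)\av{\varphi_n}\big).
\end{equation}

{\em Step 3: self-duality of the block averages.} As functions of $x$, the quantities
\[
\Err,\qquad\av{\Res_n},\qquad\av{G_n-G},\qquad\av{(S_{t/N}-S_{Nt})\Sg_n}
\]
tend to zero in $L^1(B)$. Along a subsequence, almost every $x$ is thus a Lebesgue point of $G$ at which they tend to zero, and at which Lemma 4 provides maps $f_n$ for all large $n$. Fix such an $x$.

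I claim that there are affine maps $L_n$, with $dL_n$ bounded and $\det dL_n\ge1/K-o(1)$, such that
\begin{equation}\label{affine}
\sup_{B(x,2t)}|f_n-L_n|=o(t),\qquad \bar\Sg_n(x)=\pm\Sg^+(dL_n)+o(1).
\end{equation}
Consider the rescaled fields $\Sg_n(x+ty)$ on $|y|<2$. They have the same weak limits as the rescalings of $S_{t/N}\Sg_n$, and hence as those of $S_{Nt}\Sg_n$. The latter vary by $O(1/N)$. So every weak limit is constant, and equals the corresponding limit of $\bar\Sg_n(x)$.

Any subsequence of the maps $(f_n(x+ty)-f_n(x))/t$ has a further subsequence converging uniformly to some $f$. By (L), $\Sg^+(df)$ is constant and $\det df\ge1/K$. Therefore $df=Eq(y)$ with $E$ constant and $q(y)\in SU(2)$, and (L) shows that $f$ is affine. The claim follows on taking for $L_n$ a best uniform affine approximation to $f_n$.

Let $\omega$ be a constant 2-form on $\Hq$. Then $f_n^*\omega-L_n^*\omega=d\lambda_n$, where $\lambda_n$ is affine on each simplex, tangentially continuous, and $o(t)$ on $B(x,2t)$. For $\omega=dy^a\wedge dy^b$ one takes
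\[
\lambda_n=(f_n^a-L_n^a)\,df_n^b-(f_n^b-L_n^b)\,dL_n^a .
\]
With $\chi_t$ centered at $x$, $\psi=d(\chi_t\lambda_n)$ is a closed test form, and $\int\psi\wedge G(x)=0$. By (\ref{closed}) and (\ref{Fn}),
\[
\int\psi\wedge F_n=o(1)(1+\av{\varphi_n}).
\]
The term $d\chi_t\wedge\lambda_n$ of $\psi$ contributes $o(1)\av{\varphi_n}$. Identifying 4-forms with functions, we get
\begin{equation}\label{key}
\int\chi_t\,F_n\wedge f_n^*\omega=\bar F_n(x)\wedge L_n^*\omega+o(1)(1+\av{\varphi_n}).
\end{equation}

First take $\omega=\Sg^-_j(dy)$. By (\ref{pm}) and Lemma 4, the left side of (\ref{key}) is $o(1)\av{\varphi_n}$. So $\bar F_n^i(x)$ lies within $o(1)(1+\av{\varphi_n})$ of the span of $\Sg^+(dL_n)$. By (\ref{affine}), so does $\bar\Sg_{nj}(x)$. The wedge square is non-negative on this span, and $\av{\varphi_n}$ is bounded in $L^2(B)$. Hence, for each $i$ and each constant $c\in\R^3$,
\begin{equation}\label{neg}
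\mbox{the negative part of }(\bar F_n^i-c^j\bar\Sg_{nj})\wedge(\bar F_n^i-c^k\bar\Sg_{nk})\mbox{ tends to 0 in measure}.
\end{equation}
Next take $\omega=\pm\Sg^+_j(dy)$. This gives
\begin{equation}\label{mixed}
S_t(F_n^i\wedge\Sg_{nj})-\bar F_n^i\wedge\bar\Sg_{nj}\to0
\end{equation}
in measure. The expression is bounded in $L^2$, so it also tends to zero in $L^1$.

{\em Step 4: the last equation.} Apply (\ref{smooth}) and (\ref{Fn}) to $\chi_t$ times a constant form. The result is $\bar F_n-dS_tA_n-G\to0$ in $L^1(B)$. Apply (D) to $S_tA_n$, call the new sequence $\tilde A_n$, and put $\tilde F_n=d\tilde A_n+G$. Then $\tilde F_n-\bar F_n$ tends to zero in measure, and is bounded in $L^2$. Furthermore $\tilde F_n\wto F$ in $L^2$, $|\tilde F_n|^2$ is equi-integrable, and $d\tilde F_n=dG$ is independent of $n$.

Let $X_n=\tilde F_n^i-c^j\bar\Sg_{nj}$. By (\ref{neg}) and equi-integrability, the negative part of $X_n\wedge X_n$ tends to zero in $L^1$. By (DC), $X_n\wedge X_n\to X\wedge X$ with $X=F^i-c^j\Sg_j$. Thus
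\begin{equation}\label{ineq}
(F^i-c^j\Sg_j)\wedge(F^i-c^k\Sg_k)\ge0\qquad\mbox{(no sum on $i$)}.
\end{equation}
At almost every point this holds for all rational $c$, and so for all $c$. At such a point choose $c$ so that $X$ is the anti-self-dual part of $F^i$. A non-zero anti-self-dual form has negative square, so $X=0$.

We have shown that $F^i=\phi^{ij}\Sg_j$ for some $L^2$ matrix $\phi$. By (DC) and (\ref{mixed}), $2v\phi^{ij}=F^i\wedge\Sg_j$ is the weak limit of $F_n^i\wedge\Sg_{nj}$. The traceless part of $\Sg_{nk}\wedge\Sg_{nj}$ tends to zero in $L^2$, so this is also the weak limit of $2v_n\varphi_n^{ij}$. In particular $\phi$ is symmetric and traceless.

{\em Step 5: overlaps.} Two gauges satisfying (\ref{gauge}) differ by a step function $p_n$ with values in $SU(2)$. Its jump across $\tau$ is at most the sum of the two values of $|U_{\nu\nu'}-1|$. By (\ref{gauge}) the total variation of $p_n$ is bounded, so a subsequence converges in $L^1_{\rm loc}$. The two limiting triples are then conjugate by the limit of $p_n$, and define the same metric.\QED

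\head{Corollary} The limit metric is Ricci flat on any open set on which it is $C^2$. Conversely, every smooth Ricci flat metric on a neighborhood of $\bar M$ is the limit metric of an admissible asymptotic solution.

\pf Work away from $Z$, and choose a $C^2$ cotetrad $E$ of $\met$. Then $\Sg_i=\Lambda_{ij}\Sg_j^+(E)$ with $\Lambda$ measurable and orthogonal. Since $A\in L^4$, we have $d\Sg\in L^4$. The operator $d$ has injective symbol on self-dual forms, so elliptic regularity gives $\Lambda\in W^{1,4}_{\rm loc}$. Thus $\pm\Lambda$ is a gauge transformation under which the curvature transforms covariantly, and it takes $A$ to the left-handed Levi-Civita connection of $E$. The last equation of (\ref{P}) gives Ricci flatness, which extends to $Z$ by continuity.

The converse is the local content of Theorem 2 of \cite{R}: the images of a smooth non-degenerate solution are admissible and have $\Res_n\to0$ uniformly.\QED

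For exact solutions more is true. Although the model contains no right-handed connection, one can be reconstructed, and its curvature is controlled by $\varphi$.

\head{Theorem 2} In Theorem 1 suppose that the fields solve ($*1$)--($*4$) exactly, and pass to a subsequence with $|\varphi_n|\wto\mu$ in $L^2$. On any open set on which $\met$ is $C^2$,
\[
|{\rm Riem}(\met)|\le c(K)\,\mu\qquad\mbox{almost everywhere}.
\]

\pf Outside a finite set we may work on balls with Wilson action as small as we please. There $|g_s-1|\le2|\theta_s|=O(h^2|\varphi_\nu|)$ by ($*4$).

By ($*3$), $\Sg_\nu=\pm\Sg^+(E_\nu)$. By (\ref{jump}) and Lemma A.1 the sign is the same throughout the ball, and there are unit quaternions $V_{\nu\nu'}=V_{\nu'\nu}^{-1}$ with
\begin{equation}\label{V}
E_\nu=U_{\nu\nu'}E_{\nu'}V_{\nu'\nu}+O(\eps_\nu)\qquad\mbox{on }\tau .
\end{equation}
Iterate this around a triangle $\sigma$. On $\sigma$ one obtains $E_\nu=U_\sigma E_\nu V_\sigma^{-1}+O(\eps_\nu)$, where $U_\sigma$ and $V_\sigma$ are the holonomies around $\sigma$. Now $U_\sigma$ is a product of conjugates of wedge holonomies, so $U_\sigma=1+O(\eps_\nu)$. Evaluating on a unit vector tangent to $\sigma$ gives $V_\sigma=1+O(\eps_\nu)$.

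Extend $V$ to all links as follows. Split each $V_{\nu\nu'}$ arbitrarily as $V_{\nu\tau}V_{\tau\nu'}$. Then choose the $V_{\tau\sigma}$ in succession so that all wedges of $\sigma$ but one have trivial holonomy. All wedge holonomies of $V$ are now $1+O(\eps_\nu)$.

Lemmas 1 and 2 therefore apply to $V$ on a smaller ball. By (\ref{V}), Lemma 3 applies to $V$ and the triples $\Sg^-(E_\nu)$. We obtain limits $A',\Sg'$ with $D_{A'}\Sg'=0$. By (DC) and (\ref{pm}),
\[
\Sg_i\wedge\Sg'_j=0,\qquad \Sg'_i\wedge\Sg'_j=-2v\,\delta_{ij}\,d^4x .
\]
So $\Sg'$ is a normalized frame of anti-self-dual forms of $\met$. As in the Corollary, $A'$ is gauge equivalent to the right-handed Levi-Civita connection.

For both $U$ and $V$, the bound on the wedge holonomies gives
\[
\limsup_n|\Theta_n(\psi)|\le c(K)\int|\psi|\,\mu
\]
for all smooth $\psi$ supported in the ball. By Lemma 2 both curvatures $F$ and $F'$ are bounded by $c(K)\mu$. Together they make up the Riemann tensor.\QED

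If $\varphi_n\to\phi$ in $L^1$, then $\mu=|\phi|$, and Theorem 2 forces
\[
|W^-|\le c(K)\,|W^+| .
\]
Einstein's equations imply no such inequality. For a curved metric with $W^+=0$, such as the suitably oriented Eguchi--Hanson metric, any admissible sequence of exact solutions converging to it has $v_n\varphi_n\wto0$ while $\int|\varphi_n|$ stays bounded away from zero. The images of that metric have $\varphi=0$, so no such sequence is $L^1$ close to them.

\section{Exact solutions of the hypercubic model}

In the hypercubic model of \cite{R} simplices are replaced by cubes of side $h$. The matrix sgn pairs each square of a 4-cube $\nu$ with the four squares of the complementary direction. The constraint term is then a constant multiple of $\varphi_\nu^{ij}\int_\nu\Sg_{\nu i}\wedge\Sg_{\nu j}$, where now $h^2\Sg_{\nu\,\alpha\beta}$ is the mean of $e$ over the four squares of $\nu$ parallel to the $\alpha\beta$ plane.

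Set $U=1$ and $\varphi=0$. Equation ($*4$) then holds. Equation ($*2$) says that $e$ depends only on the square, and ($*1$) says that it is a closed cochain. Only ($*3$) remains. This is a lattice version of the description of hyperk\"ahler metrics by closed metric triples \cite{CDJM,Don}. (Different discretizations of self-dual gravity are considered in \cite{KS,Ver}.)

\head{Theorem 3} Let $\Sg$ be a smooth closed metric triple near $x_0\in\R^4$. There is a neighborhood of $x_0$ on which, for all small $h$, the hypercubic model on $x_0+h\mathbb Z^4$ has an exact solution with
\[
U=1,\qquad\varphi=0,\qquad e_\sigma=\int_\sigma\Sg+O(h^4).
\]
The relative error is thus $O(h^2)$, uniformly.

\pf Let $Q(X,Y)$ be the symmetric traceless part of $X_i\wedge Y_j$. Regard the components of $\Sg$ as functions of $y=(x-x_0)/r$. On $|y|\le3$ they form a closed metric triple $\Sg^0+d\beta$, with $\Sg^0$ constant and $\beta=O(r)$ in every $C^k$. Cut off $\beta$ between $|y|=1$ and $|y|=2$. This gives a closed triple $\hat\Sg$ on the torus $(\R/2\pi\mathbb Z)^4$. The function $Q(\hat\Sg,\hat\Sg)$ has mean zero and vanishes on $|y|\le1$.

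Let the lattice spacing in $y$ be $b=2\pi/N$ with $N$ odd. By letting $r$ vary in a fixed interval $[r_0/2,r_0]$ one obtains every small $h=rb$. Functions on the cube centers are identified with the trigonometric polynomials of frequencies $|k_\alpha|<N/2$ that interpolate them. Use the norm
\[
\|u\|=\sum_k(1+|k|)^2\,|u_k|,
\]
where $u_k$ are the Fourier coefficients. This norm is submultiplicative. Interpolation does not increase it, because aliasing does not increase $|k|$. So pointwise products on the lattice are bounded in this norm, uniformly in $N$.

Let $P$ take a form to the values $\Sg_\nu$ of its cochain of fluxes. On the $\alpha\beta$ component of a mode of frequency $k$ it acts as multiplication by
\[
T_\alpha T_\beta\prod_\gamma\cos(bk_\gamma/2),\qquad T_\alpha=\frac{\tan(bk_\alpha/2)}{bk_\alpha/2}.
\]
Put $\tilde k_\alpha=T_\alpha k_\alpha$. Then $P$ maps the closed trigonometric polynomials of mean zero bijectively onto
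\[
\mathcal Z=\{Y:\ Y_0=0,\ \ \tilde k\wedge Y_k=0\mbox{ for all }k\}.
\]
Since $\cos(bk_\gamma/2)\ge(N-2|k_\gamma|)/N\ge(1+2|k_\gamma|)^{-1}$, and $\sin z/z\ge2/\pi$ for $|z|\le\pi/2$, we have $\sup|P^{-1}Y|=O(\|Y\|)$.

The space $\mathcal Z$ has two further properties. First, $Q(Y,Y')$ has lattice mean zero for triples $Y,Y'$ in $\mathcal Z$, because $Y_k$ and $Y'_{-k}$ share the factor $\tilde k$.

Second, for real $\xi\ne0$ the map $Y\mapsto(Y\wedge\Sg^0_j)_{j=1,2,3}$ is an isomorphism on the three dimensional space of 2-forms with $\xi\wedge Y=0$. Indeed a real form in its kernel is anti-self-dual with zero square. The inverse depends only on the direction of $\xi$, so it is uniformly bounded. Applying it mode by mode gives a real operator $J$, from symmetric traceless matrix functions of mean zero to triples in $\mathcal Z$, with
\[
2Q(\Sg^0,Ju)=u,\qquad\|J\|=O(1).
\]

Let $\hat\Sg_N$ be the Fourier truncation of $\hat\Sg$, and $X=P\hat\Sg_N$. The multipliers of $P$ are $1+O(b^2|k|^2)$, so $\|X-\hat\Sg\|=O(b^2)$. Also $X-\Sg^0\in\mathcal Z$, with norm $O(r+b^2)$.

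The lattice mean of $Q(\hat\Sg,\hat\Sg)$ is $O(b^2)$. Remove it by subtracting a constant matrix times a fixed smooth bump supported in $|y|>1$, and call the resulting lattice function $u$. It vanishes on $|y|\le1$. The function $w=Q(X,X)-u$ has mean zero and $\|w\|=O(b^2)$.

For small $r_0$ and $b$, the map
\[
Y\mapsto-J\big(w+2Q(X-\Sg^0,Y)+Q(Y,Y)\big)
\]
is well defined by the first property, and is a contraction of a ball of radius $O(b^2)$ in $\mathcal Z$. Its fixed point satisfies $Q(X+Y,X+Y)=u$. The fluxes of $\hat\Sg_N+P^{-1}Y$ therefore form a closed cochain which satisfies ($*3$) on $|y|\le1$. They differ from the fluxes of $\hat\Sg$ by $O(b^4)$. Rescaling to $x$ completes the proof.\QED

\section{Comments}

$\bullet$ The bound $v_\nu\ge1/K$ cannot simply be dropped from Theorem 1. Let $U$ be the parallel transports of $A={\bf i}\,x^1dx^2$. Let $u_n$ be the piecewise linear interpolant of a sawtooth in $x^1$ with slopes $\pm1$ and period $\sqrt h$. Put
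\[
e_s={\bf i}\int_\sigma du_n\wedge dx^2,\qquad\varphi_\nu=\pm\,{\rm diag}(1,-1,0),
\]
with the sign of the slope at $C_\nu$. The residual is bounded, and it tends to zero except on a fraction $O(\sqrt h)$ of the simplices. All the other hypotheses hold. But $\Sg_n\wto0$ while $F\neq0$, so the limit violates (\ref{P}).

$\bullet$ The solutions (\ref{flat}) show that the limit metric can be discontinuous in the given coordinates. The conclusion of Theorem 1 must therefore be stated for weak solutions.

$\bullet$ The proofs are local, so they apply in any chart of a manifold in which the simplices are affine. Unlike \cite{R}, I have required all simplices to be of comparable size. A cosmological constant is included by fixing the trace of $\varphi_\nu$ at a non-zero value. The proof of Theorem 1 is unchanged, and $\phi$ has the same trace.

$\bullet$ Two questions remain open. I have not shown that a given curved metric is a limit of {\em exact simplicial} solutions. The Corollary provides asymptotic ones, and Theorem 2 restricts the form that exact ones can take. Nor is Theorem 1 claimed for the hypercubic model, since Lemma 4 depends on the rigidity of tetrahedra.

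\appendix
\section{Metric geometry of the simplicial triples}

\head{Lemma A.1} Let $E,E'$ range over a compact set of constant cotetrads, and let $\Pi$ be a hyperplane. Suppose that $\Sg^+(E)\mp\Sg^+(E')$ has size at most $\eta$ on $\Pi$, with $\eta$ sufficiently small. Then the upper sign holds, and $E=E'q+O(\eta)$ on $\Pi$ for some $q\in SU(2)$.

\pf Right multiplication is transitive on unit normals, and multiplication by $-1$ reverses orientation in three dimensions. We may therefore assume that $E$ and $E'$ both map $\Pi$ onto $\im\Hq$ with positive orientation. Then $\Sg^+(E)(a,b)=E(a)\times E(b)$ on $\Pi$, so the restricted triple is the cofactor matrix of $E|_\Pi$. Cofactor matrices have positive determinant, which excludes the lower sign. The cofactor map is a diffeomorphism of $GL^+(3,\R)$, with inverse $m\mapsto(\det m)^{1/2}(m^{-1})^T$. This gives the estimate.\QED

\noindent{\em Proof of Lemma 4}: Scale so that $h=1$. First let $\eta=0$. This case is essentially the flat geometry of Appendix A of \cite{R}. By Lemma A.1 all the $\Sg_\nu$ have the same sign, say $+$. An affine map $f$ on $\nu$ with $\Sg^+(df)=\Sg_\nu$ extends continuously, in exactly one way, to a map of the same kind on a neighboring simplex.

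Continuation around a triangle $\sigma$ returns a map $fq+{\rm const}$ which agrees with $f$ on $\sigma$, and hence equals $f$. The ball of radius $H+2$ with the 1-skeleton removed is simply connected. So $f$ is defined on all of it, and being Lipschitz it extends to the ball. The bound on $df$ depends only on $K$.

Now suppose that the lemma fails for some $H$ along a sequence $\eta\to0$. The number of simplices involved is bounded. Along a subsequence the complexes have a fixed combinatorial type, and their vertices and triples converge. By the volume bound the limit is a triangulation, and it has $\eta=0$. Assign the vertex values of its map $f$ to the corresponding vertices of the approximating complexes, and interpolate linearly. For late terms of the sequence these maps satisfy the conclusion on the ball of radius $H$, a contradiction.\QED

\section{Analytic lemmas}

The idea of interpolating a nearly flat lattice gauge field by a continuum bundle is due to L\"uscher \cite{Lu}. The projector used below is familiar from the theory of almost flat bundles \cite{CGM}.

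\medskip\noindent{\em Proof of Lemma 1}: Write $\eps$ for $\eps_\nu$. It is $O(\sqrt\kappa)$.

{\em A continuum bundle.} Fix a vertex $P$. The wedges $s(\sigma\nu)$ with $P\in\sigma$ form the 2-skeleton of the cell dual to $P$. This complex is simply connected and is one of finitely many types. In a tree gauge each of its links is therefore a product of boundedly many conjugates of wedge holonomies and their inverses. So there are $\gamma_P(\nu)\in SU(2)$ with
\[
\gamma_P(\nu)U_{\nu\nu'}=\gamma_P(\nu')+O(\eps)
\]
for neighbors $\nu,\nu'$ containing $P$.

It follows that $\gamma_P(\nu)\gamma_Q(\nu)^{-1}$ varies by $O(\eps)$ among the simplices containing an edge $PQ$. Fix one of its values $z_{PQ}=z_{QP}^{-1}$, and put $z_{PP}=1$. Let $b_P(x)$ be the barycentric coordinates, rescaled so that $\sum b_P^2=1$. The hermitian quaternionic matrix $T(x)=(b_Pb_Qz_{PQ})$ is Lipschitz. On $\nu$, with $\xi_\nu$ the unit column vector $(b_P\gamma_P(\nu))$,
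\[
T=\xi_\nu\xi_\nu^*+O(\eps),\qquad dT=d(\xi_\nu\xi_\nu^*)+O(\eps/h).
\]
For small $\kappa$, $T$ has a single eigenvalue near 1 and the rest near 0. Its top eigenlines form a Lipschitz quaternionic line bundle. Give it the connection whose form, in a unit section $\zeta$, is $\zeta^*d\zeta$.

Let $\zeta_\nu$ be the normalized projection of $\xi_\nu$ onto this line. Then $\zeta_\nu=\xi_\nu+O(\eps)$ and $d\zeta_\nu=d\xi_\nu+O(\eps/h)$. Since $\xi_\nu^*d\xi_\nu=0$ and $d\xi_\nu^*\wedge d\xi_\nu=0$, the connection form in this section is $O(\eps/h)$ and the curvature is $O(\eps/h^2)$. Moreover
\begin{equation}\label{trans}
\zeta_\nu U_{\nu\nu'}=\zeta_{\nu'}+O(\eps)\qquad\mbox{on }\tau .
\end{equation}

{\em Gauge fixing.} On $\frac74B$ the bundle has a Lipschitz unit section. Its connection form and the exterior derivative of that form are bounded, and its curvature has squared $L^2$ norm $O(\kappa)$. The curvatures of the mollified connections converge in $L^2$, so (U) applies to them on a slightly smaller ball. The resulting gauge transformations are bounded in $W^{1,4}$. Taking a weak limit gives a unit section $\zeta\in W^{1,4}$ for which $A_n=\zeta^*d\zeta$ has $W^{1,2}$ norm $O(\sqrt\kappa)$.

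{\em Return to the lattice.} Let $\delta_\nu$ be a large constant times the sum of
\[
\eps_{\nu'}+\|\nabla A_n\|_{L^2(\nu')}+\|A_n\|_{L^4(\nu')}^2
\]
over the $\nu'$ within a fixed number of steps of $\nu$. Then $\sum\delta_\nu^2=O(1)$ by the Sobolev inequality. Both $h^2|A_\nu|^2$ and, for neighbors, $h|A_\nu-A_{\nu'}|$ are $O(\delta_\nu)$.

On $\nu$ write $\zeta=\zeta_\nu q_\nu$, so that $dq_\nu=q_\nu A_n+O(\eps/h)$. The function $p=q_\nu\exp(-A_\nu(x-C_\nu))$ satisfies
\[
dp=O\big(|A_n-A_\nu|+h|A_\nu|^2+\eps/h\big).
\]
By the Poincar\'e and trace inequalities there is a $p_\nu\in SU(2)$ such that $|p-p_\nu|$ has mean $O(\delta_\nu)$ on each face of $\nu$. By (\ref{trans}), $q_\nu=U_{\nu\nu'}q_{\nu'}+O(\eps)$ on $\tau$. Evaluating at a suitable $x\in\tau$ gives
\[
p_\nu^{-1}U_{\nu\nu'}p_{\nu'}=e^{A_\nu(x-C_\nu)}e^{-A_{\nu'}(x-C_{\nu'})}+O(\delta_\nu)=1+A_\nu(C_{\nu'}-C_\nu)+O(\delta_\nu).
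\]
Use $p_\nu$ as the gauge transformation at $C_\nu$. At $C_\tau$ choose the gauge so that one of the two links $U_{\nu\tau}$ equals $\exp\int_lA_\nu$. The other then obeys (\ref{gauge}). At $C_\sigma$ do the same for one link $U_{\tau\sigma}$. The remaining links at $C_\sigma$ obey (\ref{gauge}) one after another, because $g_s=1+O(\eps)$.\QED

In the remaining proofs put $a_l=\im U_l$ and $m_\nu=h|A_\nu|+\delta_\nu$. Then $|U_l-1|\le m_\nu$ and $m_\nu^2=O(\delta_\nu)$. There are $O(h^{-4})$ simplices, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{sums}
\sum\delta_\nu+\sum m_\nu^2=O(h^{-2}),\qquad\sum m_\nu=O(h^{-3}),\qquad\sum m_\nu\delta_\nu=O(h^{-1}).
\end{equation}

\medskip\noindent{\em Proof of Lemma 2}: Expand the product of the four links of a wedge:
\[
\theta_s=\sum_ia_i+\frac12\sum_{i<j}[a_i,a_j]+O(m_\nu^3)=\sum_{l\subset\partial s}a_l+\int_sG_n+O(m_\nu\delta_\nu).
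\]
Put $\rho_\nu=m_\nu\delta_\nu/h^2$, which has $L^1$ norm $O(h)$ by (\ref{sums}). Put $\Gamma_n=|G_n|+|\nabla A_n|+\delta_n/h^2$, which is bounded in $L^1$.

Multiply the expansion by $\int_\sigma\psi$ and sum. Each link $C_\tau C_\sigma$ occurs in two wedges with opposite signs, and drops out. The link $C_\nu C_\tau$ has coefficient $\int_{\partial\tau}\psi$. Using (\ref{id2}) for the term $G_n$, we get
\[
\Theta_n(\psi)=\sum_\nu\sum_{\tau\subset\partial\nu}a_{\nu\tau}\int_\tau d\psi+\int\psi\wedge G_n+O(\Err).
\]
This proves (\ref{closed}).

Now let $\psi$ be smooth, and let $A^x$ be the mean of $A_n$ on $B(x,2t)$. Replacing $a_l$ by $a_l-\int_lA^x$ does not change the double sum, since $A^x$ integrates to zero around each wedge. By (\ref{gauge}) and (\ref{id1}) the double sum equals $\int(A_n-A^x)\wedge d\psi$, with an error of order
\[
\int_{B(x,2t)}\Big(ht^{-6}|A_n-A^x|+ht^{-5}|\nabla A_n|+ht^{-5}\delta_n/h^2\Big).
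\]
The Poincar\'e inequality shows that this is $O(\Err)$. Integration by parts gives (\ref{smooth}).\QED

\noindent{\em Proof of Lemma 3}: Transport both triples to $C_\tau$ and expand the links. The hypothesis becomes
\[
X_\nu-[a_{\nu\tau},X_\nu]=X_{\nu'}-[a_{\nu'\tau},X_{\nu'}]+O(m_\nu^2+m_{\nu'}^2+hj_\nu)\qquad\mbox{on }\tau .
\]
The tangential jump is thus $O(m_\nu+m_{\nu'}+hj_\nu)$. By (\ref{sums}) it has $L^1$ norm $O(h)$ as a step function. The distribution $dX_n$ is a measure on the faces with this density. Its mass is therefore bounded, and precompactness follows from (DC).

For a smooth real 1-form $\alpha$ of compact support, Stokes' theorem and the last display give
\[
\int X_n\wedge d\alpha=\sum_\nu\sum_{\tau\subset\partial\nu}\int_\tau[a_{\nu\tau},X_\nu]\wedge\alpha+o(1).
\]
By (\ref{gauge}), (\ref{id1}) and (\ref{sums}), the right side equals
\[
\sum_\nu\int_\nu(A_\nu\wedge X_\nu-X_\nu\wedge A_\nu)\wedge\alpha+o(1).
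\]
The step functions $A_\nu$ converge to $A$ strongly in $L^2$, so we may pass to the limit. The result is $D_AX=0$.\QED

\end{document}
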